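\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{On the number of intervals\\ in Cambrian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count asymptotically the intervals of the Cambrian lattices of type
$\mathbb{A}$. When the two directions of arrows are evenly mixed, with
densities $p$ and $1-p$, there are $\gamma(p)^n n^{-\alpha(p)+o(1)}$
intervals, for explicit $\gamma$ and $\alpha$. The exponent $\alpha(p)$
varies continuously with $p$. For the alternating orientation, and for all
periodic orientations outside finitely many densities, it is irrational and
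the generating series is not D-finite. We also find the growth rate for
almost all orientations, and characterize the orientations of maximal growth
rate.
\end{abstract}

\section{Introduction}

Reading \cite{reading} attached a Cambrian lattice to each orientation of a
Dynkin diagram. In type $\mathbb{A}$, all these lattices have the graph of
the associahedron as undirected Hasse diagram, and the linear orientation
gives the Tamari lattice. The number of elements does not depend on the
orientation, but the number of intervals does.

For the Tamari lattice, Chapoton \cite{chapoton} found this number to be
\begin{equation}\label{tamari}
\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!},
\end{equation}
which has order $(256/27)^n n^{-5/2}$. His formula has since been explained
by planar maps \cite{bb}, extended to $m$-Tamari and $\nu$-Tamari lattices
\cite{bfp,blm,fp}, and used to study random intervals \cite{chapuy}. For
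orientations that mix the two directions, we know of no earlier
determination of even the exponential growth rate.

Our main goal is to find the growth rate and the critical exponent for every
balanced orientation, in particular for every non-constant periodic one. For
the alternating (bipartite) orientation, the number of intervals is
\begin{equation}\label{bip}
\Bigl(\frac{16(3+2\sqrt3)}{9}\Bigr)^{n} n^{-\alpha+o(1)},\qquad
\alpha=1+\frac{\pi}{\arccos\bigl(-\frac{13+9\sqrt3}{74}\bigr)}=2.596\ldots
\end{equation}
This exponent is irrational, which rules out any formula like
\eqref{tamari}, and even any linear recurrence with polynomial coefficients.
The exponent $5/2$, typical of planar maps, gives way to a continuous family
of exponents.

A second goal is to compare all orientations. We show that almost all of
them have the growth rate of \eqref{bip}. Among orientations of a given
density, the growth rate is maximal exactly for the equidistributed ones.

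The proof cuts a Cambrian interval into two Tamari intervals, and records
how they are glued by a walk in the plane. The gluing always succeeds if the
walk stays in a quadrant, and almost never if it goes far outside. The
encoding of intervals from which we start is essentially that of Albertin
and Pilaud \cite{ap}, based on \cite{arcs}. The series of
Section~\ref{sec:eq} comes from \cite{chapoton,bfp}. The link between cones,
irrational exponents and D-finiteness is due to \cite{dw,brs}, and was
applied to intervals in another family of lattices in \cite{ascent}.

We do not remove the $o(1)$ from the exponent. For orientations that are not
equidistributed we obtain only bounds.

\section{Cambrian lattices}

A \textbf{signature} is a word $\eps=\eps_1\cdots\eps_n$ in the letters $+$
and $-$. Its quiver has vertices $e_1,\dots,e_{n-1}$. For $1<i<n$, it has an
arrow $e_i\to e_{i-1}$ if $\eps_i=+$, and $e_{i-1}\to e_i$ if $\eps_i=-$.
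Every orientation of $\mathbb{A}_{n-1}$ arises in this way, and constant
words give the Tamari lattice. By \cite{it}, the Cambrian lattice is the
lattice of torsion classes of representations of the quiver. Let $I(\eps)$
be its number of intervals, and let $n_\pm$ be the number of letters $\pm$
in $\eps$.

Place the points $1,\dots,n$ on a circle with increasing abscissas. The
point $i$ is on the \textbf{upper} half if $\eps_i=+$, and on the
\textbf{lower} half otherwise. For a set $P$ of points, let $P^+$ and $P^-$
be its upper and lower parts, and call $[\min P,\max P]$ its \textbf{span}.
Write $P\to Q$ if there are points $u<v$, lying in both spans, such that
\begin{equation}\label{arrow}
u\in Q^+\cup P^-\qquad\text{and}\qquad v\in P^+\cup Q^-.
\end{equation}
This relation persists when $P$ and $Q$ are enlarged.

\begin{proposition}\label{pairs}
Intervals are in bijection with pairs of noncrossing partitions of the $n$
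points, one red and one blue, such that $P\to Q$ holds for no red block $P$
and blue block $Q$.
\end{proposition}

\begin{proof}
The indecomposable representations are the $M(a,c)$, for $a<c$, supported on
$e_a,\dots,e_{c-1}$. A semibrick is a set of these with no nonzero morphism
between distinct members. Each torsion class is generated by a unique
semibrick, and so is each torsion-free class \cite{asai}. Let $S$ generate
$\mathcal T$ and let $S'$ generate $\mathcal T'^{\perp}$. Then
$\mathcal T\subseteq\mathcal T'$ if and only if
$\operatorname{Hom}(S,S')=0$.

A nonzero morphism $M(a,c)\to M(a',c')$ exists when the common part of the
supports is nonempty, is a quotient of the first, and is a subrepresentation
of the second. Looking at the arrows at both ends of this part, one finds
the condition $\{a,c\}\to\{a',c'\}$. It says that, over their common span,
the chord $a'c'$ starts weakly above the chord $ac$ and ends weakly below
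it. So semibricks are the sets of chords that do not cross and share neither
a left end nor a right end. These are the sets of \textbf{links} of
noncrossing partitions, a link being a pair of consecutive elements of a
block.

It remains to see that $P\to Q$ implies the same relation between a link of
$P$ and a link of $Q$. Every point of $P\cup Q$ lies in at least one of the
two sets in \eqref{arrow}. Hence $u$ and $v$ can be chosen consecutive in
$P\cup Q$. The links whose spans contain $[u,v]$ then have the required
property.
\end{proof}

\section{Enumeration of intervals}

The two lattices of type $\mathbb{A}_3$ already differ, since
$I({+}{+}{+}{+})=68$ and $I({+}{-}{+}{-})=70$. To state the general answer,
put, for $0<s<1/2$,
\begin{gather*}
\sigma(s)=s+s^2,\qquad t(s)=s^2(1-s^2)^3,\qquad
h(s)=\frac{1-2s}{s(1-s^2)},\\
A(s)=\frac{(1-s-s^2)(1-3s^2+4s^3)}{(1-s)(1-4s^2)},\qquad
B(s)=\frac{s\,(2-4s-s^2+4s^3)}{(1-2s)^2}.
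\end{gather*}
Let $0<p<1$, and write $p_+=p$ and $p_-=1-p$. The function $h$ decreases and
vanishes at $1/2$. So there is a unique pair $s_+,s_-$ in $(0,1/2)$ with
\begin{equation}\label{saddle}
\sigma(s_+)+\sigma(s_-)=1,\qquad p_+h(s_+)=p_-h(s_-).
\end{equation}
Put $t_\pm=t(s_\pm)$. Define $\gamma(p)$, an angle $\theta\in(0,\pi)$, and
$\alpha(p)$ by
\begin{equation}\label{const}
\gamma(p)=t_+^{-p_+}\,t_-^{-p_-},\qquad
\tan^2\frac\theta2=\frac{B(s_+)+B(s_-)}{A(s_+)+A(s_-)},\qquad
\alpha(p)=1+\frac\pi\theta .
\end{equation}

Fix a constant $C_0$. A signature is \textbf{balanced} if each of its
factors, of length $m$ say, has between $pm-C_0$ and $pm+C_0$ letters $+$.
Prefixes of a non-constant periodic word, or of a Sturmian word, are
balanced for suitable $p$ and $C_0$.

\begin{theorem}\label{main}
Uniformly over balanced signatures of length $n$,
\[
I(\eps)=\gamma(p)^n\,n^{-\alpha(p)+o(1)}.
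\]
\end{theorem}

For $p=1/2$ one finds $s_\pm=(\sqrt3-1)/2$, $A=(11+3\sqrt3)/12$ and
$B=(7+3\sqrt3)/4$, which gives \eqref{bip}. For the period ${+}{+}{-}$ one
finds $\gamma\approx11.29$ and $\alpha\approx2.555$. As $p\to1$, we have
$s_+\to1/2$, so $\gamma(p)\to256/27$ and $\alpha(p)\to2$.

Let $i(m)$ be the number of letters $+$ among $\eps_1,\dots,\eps_m$.

\begin{theorem}\label{growth}
Every non-constant signature satisfies
\[
I(+^{n_+})\,I(+^{n_-})\le I(\eps)\le\gamma(n_+/n)^n .
\]
Along a sequence of signatures with $n\to\infty$ and $n_+/n\to p\in(0,1)$,
one has $I(\eps)^{1/n}\to\gamma(p)$ if and only if
$\max_m|i(m)-pm|=o(n)$.
\end{theorem}

Since $d\log t/d\sigma=2h$, the pair $(s_+,s_-)$ minimizes
$-p_+\log t_+-p_-\log t_-$ subject to the first equation of \eqref{saddle}.
So $\log\gamma$ is concave, and by symmetry it is maximal at $1/2$. The
growth rates of Cambrian lattices of type $\mathbb{A}$ therefore fill the
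segment from $256/27=9.48\ldots$ to $\gamma(1/2)=11.49\ldots$ A uniformly
random signature has $\gamma(1/2)^{n+o(n)}$ intervals with probability
tending to $1$.

\begin{theorem}\label{dfinite}
There is a finite set of rational numbers, not containing $1/2$, with the
following property. If $\eps_1\eps_2\cdots$ is a non-constant periodic word
whose density of letters $+$ is outside this set, then
$\sum_n I(\eps_1\cdots\eps_n)\,y^n$ is not D-finite.
\end{theorem}

Sections \ref{sec:dec} to \ref{sec:aux} prepare the proofs, which are given
in Sections \ref{sec:growth} to \ref{sec:df}.

\section{Decomposition of intervals}\label{sec:dec}

An \textbf{upper configuration} is a pair as in Proposition~\ref{pairs} for
a word $+^N$, with $N\ge0$. It encodes a Tamari interval. The condition on a
red block $P$ and a blue block $Q$ becomes
\begin{equation}\label{upper}
\text{there are no $u\in Q$ and $v\in P$ with }\min P\le u<v\le\max Q.
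\end{equation}
\textbf{Lower configurations} are defined from the words $-^N$. They are the
upper configurations with the colours exchanged.

A block is \textbf{outer} if it is not nested in another block of its
colour. The outer blocks of one colour have disjoint spans, so they are
ordered from left to right. A \textbf{marked} configuration has some of its
outer blocks marked. Every configuration is uniquely a concatenation of
\textbf{atoms}, that is, of nonempty configurations which cannot be split
further. Any concatenation of atoms is a configuration.

A \textbf{diagram} on $\eps$ consists of a marked upper configuration on the
upper points and a marked lower configuration on the lower points. Its
\textbf{walk} $Z=(Z_1,Z_2)$ is defined for $0\le m\le n$ by
\begin{align*}
Z_1(m)={}&\#\{\text{marked red upper blocks contained in }[1,m]\}\\
&-\#\{\text{marked red lower blocks meeting }[1,m]\},\\
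Z_2(m)={}&\#\{\text{marked blue lower blocks contained in }[1,m]\}\\
&-\#\{\text{marked blue upper blocks meeting }[1,m]\}.
\end{align*}
Each coordinate changes by at most $1$ at each step. When diagrams are
concatenated, so are their walks. Inequalities between vectors are meant
coordinatewise, and $\one=(1,1)$.

The diagram is \textbf{closed} if $Z(n)=0$. It can then be \textbf{glued}:
in each colour, merge the $k$-th marked upper block with the $k$-th marked
lower block, for all $k$. It is \textbf{valid} if it is closed and the glued
pair satisfies the condition of Proposition~\ref{pairs}.

\begin{proposition}\label{glue}
The number of valid diagrams on $\eps$ is $I(\eps)$.
\end{proposition}

\begin{proof}
Consider a noncrossing partition of the circle. The blocks meeting both
halves have outer traces on each half, and they come in the same order on
the two halves. Conversely, merging equally many outer blocks in order gives
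a noncrossing partition. Finally, $P^\pm\to Q^\pm$ implies $P\to Q$. So the
two halves of an interval are configurations.
\end{proof}

\begin{lemma}\label{suff}
A closed diagram with $Z(m)\ge0$ for all $m$ is valid.
\end{lemma}

\begin{proof}
Apply $Z_1\ge0$ at the first point of each marked red lower block. This
shows that in every glued red block $P$, the upper points precede the lower
points. Likewise, in every blue block $Q$, the lower points precede the
upper points.

Suppose that $u<v$ witness $P\to Q$. We cannot have $u\in Q^+$ and
$v\in Q^-$, nor $u\in P^-$ and $v\in P^+$. If $u\in Q^+$ and $v\in P^+$,
then $\min P=\min P^+$ and $\max Q=\max Q^+$, which contradicts
\eqref{upper}. The case $u\in P^-$, $v\in Q^-$ is excluded in the same way
by the lower configuration.
\end{proof}

The converse holds approximately. The upper \textbf{trap} is the marked atom
with blue block $\{1,2\}$ and red blocks $\{1\}$ and $\{2\}$, in which only
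$\{2\}$ is marked. The lower trap has the colours exchanged.

\begin{lemma}\label{nec}
If a valid diagram has $Z_1(m)\le-D$ for some $m$, with $D\ge2$, then it has
$D-1$ consecutive marked red upper blocks none of which lies in a trap. The
same holds for $Z_2$ and the marked blue lower blocks.
\end{lemma}

\begin{proof}
Let $k$ be the number of marked red upper blocks contained in $[1,m]$. The
marked red lower blocks of ranks up to $k+D$ meet $[1,m]$. Suppose that an
upper one of rank between $k+2$ and $k+D$ is the block $\{v\}$ of a trap
with points $u<v$. The upper block of rank $k+1$ ends after $m$ and before
$v$, so $u>m$. The glued red block $P$ containing $v$ has $\min P\le m$.
Hence $P\to\{u,v\}$, a contradiction. For $Z_2$, exchange both the colours
and the two halves, which preserves \eqref{arrow}.
\end{proof}

The \textbf{mirror} of a diagram is obtained by reversing the order of the
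points and exchanging the colours. This preserves \eqref{upper}, so the
mirror is a diagram on the reversed word. For a closed diagram, counting
complements shows that the walk of the mirror is
\begin{equation}\label{mirror}
m\longmapsto\bigl(Z_2(n-m),\,Z_1(n-m)\bigr).
\end{equation}

\section{Functional equation}\label{sec:eq}

Let $F(X,Y)$ count unmarked upper configurations, with $t$ recording the
points, $X$ the outer red blocks and $Y$ the outer blue blocks.

\begin{proposition}
One has
\begin{equation}\label{feq}
F(X,Y)=1+tXY\,F(X,1)\,\frac{XF(X,Y)-F(1,Y)}{X-1}.
\end{equation}
Under the substitution $t=z(1-z)^3$, $X=(1+U)/(1+zU)^2$ and
$Y=(1+V)/(1+zV)^2$, the solution is
\begin{equation}\label{sol}
F=\frac{(1+zU)(1+zV)\,H}{(1-z)^3\,(1-zUV)},\qquad H=1-2z-z^2(U+V+UV).
\end{equation}
\end{proposition}

\begin{proof}
Let $E(X,Y)$ count the configurations whose last point $N$ is a blue
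singleton. To build one, start from any configuration on $N-1$ points, with
$k$ outer red blocks say. Make $N$ a red singleton, or add it to one of
these $k$ blocks. This never violates \eqref{upper}, and it replaces $X^k$
by $X+\dots+X^{k+1}$. Hence
\[
E(X,Y)=tXY\,\frac{XF(X,Y)-F(1,Y)}{X-1}.
\]

In any other nonempty configuration, $N$ has a predecessor $q$ in its blue
block. No red block has points on both sides of $q+1/2$, by \eqref{upper}.
Neither has any other blue block. So the configuration is made of a nonempty
configuration on $[1,q]$ and a configuration counted by $E$, with the blue
blocks of $q$ and $N$ merged. Any such merging respects \eqref{upper}, and
the outer blue blocks are those of the first part. Therefore
\[
F(X,Y)=1+E(X,Y)+(F(X,Y)-1)\,E(X,1).
\]
At $Y=1$ this gives $1-E(X,1)=1/F(X,1)$, and \eqref{feq} follows.

Equation \eqref{feq} determines $F$ by induction on the degree in $t$. It is
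Chapoton's equation at $Y=1$, and its solution is known from \cite{bfp}. To
check \eqref{sol}, note that
\begin{equation}\label{xm1}
X-1=\frac{U(1-2z-z^2U)}{(1+zU)^2},
\end{equation}
so that $tXF(X,1)/(X-1)=z(1+U)(1+zU)/U$. Both sides of \eqref{feq} are then
equal to
\[
1+\frac{z(1+U)(1+V)\bigl(1-3z+z^2-z^2(U+V)-z^3UV\bigr)}{(1-z)^3(1-zUV)}.
\qedhere
\]
\end{proof}

\section{Random atoms}

The series of atoms is $J(t,X,Y)=1-1/F$. For a marked atom, let $\ell$ be
its size, and let $\rho$ and $\beta$ be its numbers of red and blue marks.
Fix $0<s<1/2$, write $\sigma=\sigma(s)$, and put $x=(1-\sigma)/\sigma$.

\begin{lemma}\label{law}
The weights $t(s)^\ell x^{\rho+\beta}$ form a probability distribution on
marked atoms, and $\ell$ has a finite exponential moment.
\end{lemma}

\begin{proof}
Take $X=Y=1+x=1/\sigma$, and let $z$ increase from $0$ to $s^2<1/4$. Then
$z$ is an analytic function of $t$, and
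\[
U=V=\frac{2(X-1)}{1-2Xz+\sqrt{1-4Xz(1-z)}}.
\]
The radicand decreases to $(1-2s)^2>0$. Hence $U$ is analytic and increases
to $1/s$, while $H$ decreases to $(1+s)^2(1-2s)>0$. By \eqref{sol}, $J$ is
analytic along $[0,t(s)]$, and it equals $1$ at the endpoint, where $zUV=1$.
Its coefficients are nonnegative. By Pringsheim's theorem, its radius of
convergence exceeds $t(s)$.
\end{proof}

\begin{lemma}\label{moments}
Let $\mu=\EE\ell$ and $j=\sigma(1-\sigma)h(s)$. Then
$\EE\rho=\EE\beta=j\mu$. The variables $\rho+\beta-2j\ell$ and $\rho-\beta$
are uncorrelated, and their variances are
$2j\mu\,(2\sigma-1+A(s))$ and $2j\mu\,B(s)$.
\end{lemma}

\begin{proof}
Define $\Lambda(\xi,\eta)$ near $\xi=\eta=\log x$ by
$J(e^{-\Lambda},1+e^\xi,1+e^\eta)=1$. Differentiating this identity shows
that the gradient of $\Lambda$ is $(\EE\rho,\EE\beta)/\mu$. It also shows
that the Hessian is $1/\mu$ times the covariance matrix of
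$(\rho-\Lambda_\xi\ell,\ \beta-\Lambda_\eta\ell)$.

Near our point, the surface $J=1$ is $zUV=1$. Parametrize it by $z=r^2$,
$U=e^a/r$ and $V=e^{-a}/r$. By \eqref{xm1}, we have $\Lambda=-\log t(r)$,
$\xi=g(r,a)$ and $\eta=g(r,-a)$, where
\[
g(r,a)=a-\log r+\log(1-2r^2-r^3e^a)-2\log(1+re^a).
\]
At $(r,a)=(s,0)$,
\[
g=\log\frac{1-\sigma}{\sigma},\qquad
g_a=\frac{1-2s}{(1+s)(1-\sigma)},\qquad
g_{aa}=-\frac{s(2-4s-s^2+4s^3)}{(1+s)^2(1-\sigma)^2}.
\]
Use the coordinates $b=(\xi+\eta)/2$ and $d=(\xi-\eta)/2$, so that $\Lambda$
is even in $d$. On the line $d=0$, we have
$\partial_b=-\sigma(1-\sigma)\partial_\sigma$ and $\partial_\sigma\log t=2h$.
This gives $\Lambda_b=2j$, and then $\Lambda_{bb}=2j(2\sigma-1+A)$. Finally,
$d=g_aa+O(a^3)$ and $b=g(r,0)+g_{aa}a^2/2+O(a^4)$. Hence
$\Lambda_{dd}=-\Lambda_b\,g_{aa}/g_a^2=2jB$.
\end{proof}

From now on $p$ is fixed. Draw an infinite sequence of independent upper
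atoms with parameter $s_+$. Draw independently a sequence of lower atoms
with parameter $s_-$. Lay them along the upper and lower points of $\eps$,
from left to right. The walk $Z$ is defined as before, even if the last
atoms overshoot. By \eqref{saddle},
\begin{equation}\label{balance}
x_+x_-=1,\qquad p_+j_+=p_-j_-.
\end{equation}

The \textbf{weight} of a diagram is the product of the probabilities of its
atoms. It is the probability that the two sequences begin with this diagram.
It is multiplicative under concatenation and invariant under the mirror.
Since $x_+x_-=1$, every closed diagram has weight $t_+^{n_+}t_-^{n_-}$. Let
$\mathcal V$ be the event that the two sequences begin with a valid diagram
on $\eps$. Proposition~\ref{glue} gives the exact formula
\begin{equation}\label{key}
I(\eps)=t_+^{-n_+}\,t_-^{-n_-}\;\PP(\mathcal V).
\end{equation}

\section{Auxiliary results}\label{sec:aux}

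The letters $c$ and $C$ denote positive constants, which may depend on $p$
and $C_0$. An event is \textbf{negligible} if its probability is $O(n^{-a})$
for every $a$.

\begin{lemma}\label{traps}
For $D\geq 2$, the probability that $\mathcal V$ holds and some coordinate
of $Z$ goes below $-D$ is at most $Cne^{-cD}$.
\end{lemma}

\begin{proof}
Starting from a given atom, the number of marks met before the next trap has
an exponential tail, by Lemma~\ref{law}. Take a union bound over the first
$n$ atoms on each side, and apply Lemma~\ref{nec}.
\end{proof}

For either sequence, let $\pi_N(k,l)$ be the probability that some initial
segment has total size $N$, with $k$ red marks and $l$ blue marks.

\begin{lemma}\label{local}
For all $N\ge0$, one has $\sum_{k,l}\pi_N(k,l)\ge c$. For large $N$, one has
$\pi_N(k,l)\le C(\log N)/N$. If moreover $|k-jN|$ and $|l-jN|$ are at most
$a\sqrt N$, for a fixed $a$, then $\pi_N(k,l)\ge c_a/N$.
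\end{lemma}

\begin{proof}
The first claim follows from the renewal theorem, as atoms of size $1$ have
positive probability. The vector $(\ell,\rho,\beta)$ takes the values
$(1,0,0)$, $(1,1,0)$, $(1,0,1)$ and $(2,0,0)$. So the local limit theorem in
$\mathbb Z^3$ applies to its partial sums.

Sum over the number of atoms in the segment. The values within
$\sqrt N\log N$ of $N/\mu$ contribute at most $CN^{-3/2}$ each. The others
contribute $O(N^{-2})$ in total, by Bernstein's inequality. Under the last
hypothesis, each value within $\sqrt N$ of $N/\mu$ contributes at least
$c_aN^{-3/2}$.
\end{proof}

Let $S^\pm_k$ be the sum of the centred vectors
$(\rho-j_\pm\ell,\ \beta-j_\pm\ell)$ over the first $k$ atoms of each
sequence. Let $N_\pm(m)$ be the number of atoms completed at time $m$, and
let $R(y_1,y_2)=(y_1,-y_2)$. If the first $n$ atoms on each side have size
at most $K$, then \eqref{balance} gives, for $m\le n$,
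\begin{equation}\label{drift}
Z(m)=R\Bigl(S^+_{N_+(m)}-S^-_{N_-(m)}+(j_++j_-)\,(i(m)-pm)\,\one\Bigr)+O(K).
\end{equation}

Let $W^\pm$ be independent Brownian motions with the covariances of the
steps of $S^\pm$, and put
\[
W(\tau)=R\bigl(W^+(p_+\tau/\mu_+)-W^-(p_-\tau/\mu_-)\bigr).
\]
By Lemma~\ref{moments}, $W_1+W_2$ and $W_1-W_2$ are independent. By
\eqref{balance}, their variances are in the ratio of $B(s_+)+B(s_-)$ to
$A(s_+)+A(s_-)$, because the two terms $2\sigma-1$ cancel. So the linear map
that makes $W$ standard sends the quadrant to a wedge of angle $\theta$. Put
\[
\lambda=\pi/\theta,\qquad f(\tau)=(1+\tau)^{1/3}-1 .
\]

\begin{lemma}\label{coupling}
For a balanced word of length at most $n$, the atoms can be coupled with $W$
so that the following holds outside a negligible event. The first $n$ atoms
on each side have size at most $\log^2n$, and for all real $\tau$ up to the
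length of the word,
\[
|Z(\lfloor\tau\rfloor)-W(\tau)|\le f(\tau)+\log^7n .
\]
\end{lemma}

\begin{proof}
We use the theorem of Zaitsev \cite{zaitsev}. Partial sums of independent,
identically distributed, centred vectors with an exponential moment can be
coupled with a Brownian motion so that the error up to time $n$ exceeds
$C\log n+y$ with probability at most $Ce^{-cy}$. Outside a negligible event,
we thus have $|S^\pm_k-W^\pm(k)|\le\log^2n$ for $k\le n$, and the bound on
the sizes holds. By Bernstein's inequality and Gaussian tail bounds, we may
also assume that
\begin{gather*}
|N_\pm(m)-p_\pm m/\mu_\pm|\le C(\sqrt m\log n+\log^2n)\qquad(m\le n),\\
|W^\pm(\tau)-W^\pm(\tau')|\le(1+|\tau-\tau'|^{1/2})\log n
\qquad(\tau,\tau'\le n).
\end{gather*}
By \eqref{drift}, the error is at most
$C(\tau^{1/4}\log^{3/2}n+\log^2n)$. For large $n$, this is at most
$f(\tau)+\log^7n$.
\end{proof}

\begin{lemma}\label{cone}
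\begin{enumerate}
\item[(a)] If $n/4\le T\le n$, then the probability that
$W(\tau)\ge-(f(\tau)+\log^8n)\one$ on $[0,T]$ is at most
$n^{-\lambda/2+o(1)}$.
\item[(b)] If $n-\log^{19}n\le T\le n$, then the probability that
$W(\tau)\ge(f(\tau)-1)\one$ on $[0,T]$ and
$|W(T)-\sqrt n\,\one|\le\sqrt n/(2\log^2n)$ is at least
$n^{-\lambda/2-o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The heat kernel of a wedge \cite{bs} gives the classical estimates
\begin{gather*}
\PP(W\ge-y\one\text{ on }[0,T])\le C(y^2/T)^{\lambda/2},\\
\PP\bigl(W\ge-\one\text{ on }[0,T],\ |W(T)-\sqrt T\one|\le\delta\sqrt T\bigr)
\ge c\,\delta^2\,T^{-\lambda/2},
\end{gather*}
for $y>0$, $0<\delta\le1/2$ and large $T$. We move the boundary as in
\cite{ad}. Since $\int_0^\infty f'^2$ is finite, the Cameron--Martin formula
and H\"older's inequality give
\[
\PP(W\in\mathcal E\pm f\one)\le C_\kappa\,\PP(W\in\mathcal E)^\kappa
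\]
for every $0<\kappa<1$ and every measurable set $\mathcal E$ of paths. The
constant $C_\kappa$ does not depend on $T$. So a shift by $\pm f\one$ does
not change exponents. Take $y=\log^8n$ for (a). Take
$\delta=1/(4\log^2n)$ for (b), and note that $f(T)=O(n^{1/3})$.
\end{proof}

\section{The growth rate}\label{sec:growth}

We prove Theorem~\ref{growth}. Diagrams without marks are valid by
Lemma~\ref{suff}, which gives the lower bound. Formula \eqref{key} with
$p=n_+/n$ gives the upper bound.

Now let $n_+/n\to p$. By \eqref{key}, we must decide when
$\PP(\mathcal V)=e^{-o(n)}$. Fix $\eta>0$. Outside an event of exponentially
small probability, the first $n$ atoms have size at most $\eta n$, and
$|S_k^\pm|\le\eta n$ for $k\le n$. Then \eqref{drift} gives, for all $m$,
\begin{equation}\label{lln}
Z(m)=(j_++j_-)\,(i(m)-pm)\,(1,-1)+O(\eta n).
\end{equation}

Suppose that $|i(m)-pm|\ge\delta n$ for some $m$, with $\delta>0$ fixed. For
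small $\eta$, one coordinate of $Z(m)$ in \eqref{lln} is at most
$-c\delta n$. By Lemma~\ref{traps}, $\PP(\mathcal V)$ is exponentially
small. This proves necessity.

Suppose instead that $\max_m|i(m)-pm|=o(n)$. Fix a small $\delta>0$ and let
$k=\lfloor\delta n\rfloor$. Write $\eps=w_1w_2w_3$, where $w_1$ and $w_3$
have length at most $Ck$ and contain at least $2k$ letters of each sign.

On $w_1$, use atoms of size $1$, and mark $k$ red upper blocks and $k$ blue
lower blocks. The walk rises to $k\one$. On $w_2$, take any diagram whose
own walk has both coordinates in $[-k/2,k/2]$. These diagrams have total
weight at least $c$ for large $n$, by Lemma~\ref{local} and \eqref{lln}
applied to $w_2$. On $w_3$, use atoms of size $1$, and mark just enough red
lower and blue upper blocks to bring the walk back to $0$.

The resulting diagram is valid by Lemma~\ref{suff}. Hence
$\PP(\mathcal V)\ge e^{-C\delta n}$ for large $n$, and $\delta$ is
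arbitrary. \qed

\section{The critical exponent}

We prove Theorem~\ref{main}. Factors and reversals of balanced words are
balanced. As $n_+=pn+O(1)$, formula \eqref{key} reduces the theorem to
\[
\PP(\mathcal V)=n^{-\lambda-1+o(1)} .
\]

\subsection{Upper bound}

Put $K=\log^2n$ and $T=\lfloor n/3\rfloor$. By Lemmas \ref{law} and
\ref{traps}, up to a negligible weight we need only consider closed diagrams
in which $Z\ge-K\one$ and all atoms have size at most $K$. Split the atoms
of such a diagram into three groups: those meeting the first $T$ points,
those meeting the last $T$ points, and the others.

The first group determines $Z$ on $[0,T]$. Distinct choices of this group
are disjoint events for the random sequences. So the admissible first groups
have total weight at most $\PP(Z\ge-K\one\text{ on }[0,T])$. By Lemmas
\ref{coupling} and \ref{cone}(a), this is at most $n^{-\lambda/2+o(1)}$. The
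same bound holds for the last groups, by \eqref{mirror}.

Fix the first and last groups. The upper and lower parts of the middle group
then have prescribed sizes, both at least $cn$. The choices of the lower
part have total weight at most $1$. Once it is chosen, the numbers of red
and blue marks of the upper part are prescribed, since the diagram is
closed. By Lemma~\ref{local}, the middle group contributes at most
$C(\log n)/n$. Multiplying the three bounds gives
$\PP(\mathcal V)\le n^{-\lambda-1+o(1)}$.

\subsection{Lower bound}

Call a diagram on a word of length $n$ \textbf{rising} if $Z\ge0$ throughout
and
\[
|Z(n)-\sqrt n\,\one|\le\sqrt n/\log^2n .
\]
Let $a_n$ be the minimum, over balanced words of length $n$, of the total
weight of the rising diagrams.

\begin{lemma}\label{rising}
One has $a_n\ge n^{-\lambda/2-o(1)}$.
\end{lemma}

\begin{proof}
Use atoms of size $1$, and mark $\lfloor\sqrt n\rfloor$ red upper blocks and
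as many blue lower blocks. This shows that $a_n\ge e^{-Cn}$ for large $n$.
We improve this bound by proving that
\begin{equation}\label{boot}
a_n\ge a_{n_1}\,n^{-\lambda/2-o(1)},\qquad n_1=\lceil\log^{18}n\rceil .
\end{equation}

Put a rising diagram on the first $n_1$ letters. Both coordinates of its
endpoint lie between $\frac12\log^9n$ and $2\log^9n$. Let
$n_0=\lceil\log^3n\rceil$ and $T=n-n_1-n_0$, and lay random atoms on the
remaining word. By Lemmas \ref{coupling} and \ref{cone}(b), the following
hold together with probability at least $n^{-\lambda/2-o(1)}$:
\begin{itemize}
\item the walk of these atoms is at least $-(1+\log^7n)\one$ on $[0,T]$;
\item at time $T$, it is within $\sqrt n/(2\log^2n)+O(n^{1/3})$ of
$\sqrt n\,\one$;
\item the atoms meeting the first $T$ letters have size at most $\log^2n$.
\end{itemize}
This event depends only on the atoms meeting the first $T$ letters. These
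atoms do not overshoot the word, since its last $n_0$ letters include more
than $\log^2n$ of each sign. By Lemma~\ref{local}, the next atoms fill the
two remaining gaps exactly with conditional probability at least $c$. After
time $T$, each coordinate of the walk moves by at most $n_0$. The
concatenated diagram is therefore rising, which proves \eqref{boot}.

Apply \eqref{boot} again, to $n_1$, and then use the first bound. This gives
$a_{n_1}\ge\exp(-C(\log\log n)^{18})=n^{-o(1)}$, and the lemma follows.
\end{proof}

Write $\eps=w_1w_2w_3$, where $w_1$ and $w_3$ have the same length $k$, and
$w_2$ has length $n'=n/\log^4n+O(1)$. On $w_1$, put a rising diagram. On
$w_3$, put the mirror of a rising diagram. By Lemma~\ref{rising}, these
choices have total weight at least $n^{-\lambda-o(1)}$.

For the whole diagram to be closed, the walk on $w_2$ must go from a
prescribed point to another one. Both points are within $\sqrt k/\log^2k$ of
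$\sqrt k\,\one$, so the required increment is $O(\sqrt{n'})$.

By \eqref{balance}, the expected numbers of upper and lower marks on $w_2$
agree up to $O(1)$, in the sense that $j_+$ times the number of upper points
is $j_-$ times the number of lower points plus $O(1)$. There are thus at
least $cn'$ choices of the four numbers of marks that give the required
increment and lie in the range of the lower bound of Lemma~\ref{local}. Each
choice has weight at least $(c/n')^2$. So the diagrams on $w_2$ with the
required increment have total weight at least $c/n'$.

By Lemma~\ref{coupling}, those whose walk strays by more than $\sqrt k/2$
have negligible weight, because $\sqrt{n'}\log n=o(\sqrt k)$. For all the
others, the whole diagram is closed and its walk is nonnegative. On $w_3$,
this last fact follows from \eqref{mirror}. By Lemma~\ref{suff},
$\PP(\mathcal V)\ge n^{-\lambda-1-o(1)}$, and Theorem~\ref{main} is proved.
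\qed

\section{Absence of a closed formula}\label{sec:df}

We prove Theorem~\ref{dfinite}. Let $\Phi(y)$ be the generating series, and
suppose that it is D-finite. Its coefficients are integers and grow at most
exponentially, so $\Phi$ is a $G$-function. We use the theorem of Andr\'e,
Chudnovsky and Katz, as in \cite{brs}. Near any point $y_0$, a branch of a
$G$-function is a finite sum of terms $(y_0-y)^e\log^l(y_0-y)\,\varphi(y)$,
with $e$ rational and $\varphi$ holomorphic.

Take $y_0=1/\gamma(p)$ and an integer $k>\alpha(p)$. By Theorem~\ref{main},
\[
\Phi^{(k)}(y)=(y_0-y)^{\alpha(p)-k-1+o(1)}
\qquad\text{as $y$ increases to $y_0$}.
\]
So $\alpha(p)$ is rational, and $2\cos\theta$ is the sum of a root of unity
and its inverse.

For $p=1/2$, the number $2\cos\theta=-(13+9\sqrt3)/37$ has norm $-2/37$. It
is not an algebraic integer, which is a contradiction.

For any rational $p$, the equations \eqref{saddle} define an irreducible
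conic and a quartic over $\mathbb Q$. The quartic does not contain the
conic, since the solution in $(0,1/2)^2$ is unique. By B\'ezout's theorem,
$\mathbb Q(s_+,s_-)$ has degree at most $8$, and by \eqref{const} it
contains $\cos\theta$. Only finitely many rational multiples of $\pi$ in
$(0,\pi)$ have a cosine of degree at most $8$.

Finally, $\tan^2(\theta/2)$ is a rational function on the conic. It is not
constant, because it tends to infinity as $s_+\to1/2$. It therefore takes
each value at finitely many points, and each point determines $p$. This
leaves finitely many densities. \qed

\begin{thebibliography}{99}

\bibitem{ap} D.~Albertin and V.~Pilaud. The canonical complex of the weak
order. \emph{Order} 40, 2023.

\bibitem{asai} S.~Asai. Semibricks. \emph{Int. Math. Res. Not.}, 2020.

\bibitem{ad} F.~Aurzada and S.~Dereich. Universality of the asymptotics of
the one-sided exit problem for integrated processes. \emph{Ann. Inst. Henri
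Poincar\'e Probab. Stat.} 49, 2013.

\bibitem{bs} R.~Ba\~nuelos and R.~G.~Smits. Brownian motion in cones.
\emph{Probab. Theory Related Fields} 108, 1997.

\bibitem{ascent} J.-L.~Baril, M.~Bousquet-M\'elou, S.~Kirgizov and M.~Naima.
The ascent lattice on Dyck paths. \emph{Electron. J. Combin.} 32, 2025.

\bibitem{bb} O.~Bernardi and N.~Bonichon. Intervals in Catalan lattices and
realizers of triangulations. \emph{J. Combin. Theory Ser. A} 116, 2009.

\bibitem{brs} A.~Bostan, K.~Raschel and B.~Salvy. Non-D-finite excursions in
the quarter plane. \emph{J. Combin. Theory Ser. A} 121, 2014.

\bibitem{bfp} M.~Bousquet-M\'elou, \'E.~Fusy and L.-F.~Pr\'eville-Ratelle.
The number of intervals in the $m$-Tamari lattices. \emph{Electron. J.
Combin.} 18(2), Paper 31, 2011.

\bibitem{blm} A.~Burcroff, K.~Lee and L.~Mou. Bijecting $m$-Tamari
intervals, trees, and tight gradings. arXiv:2611.10154.

\bibitem{chapoton} F.~Chapoton. Sur le nombre d'intervalles dans les
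treillis de Tamari. \emph{S\'em. Lothar. Combin.} 55, 2006.

\bibitem{chapuy} G.~Chapuy. On the scaling of random Tamari intervals and
Schnyder woods of random triangulations (with an asymptotic D-finite trick).
arXiv:2403.18719.

\bibitem{dw} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann.
Probab.} 43, 2015.

\bibitem{fp} W.~Fang and L.-F.~Pr\'eville-Ratelle. The enumeration of
generalized Tamari intervals. \emph{European J. Combin.} 61, 2017.

\bibitem{it} C.~Ingalls and H.~Thomas. Noncrossing partitions and
representations of quivers. \emph{Compos. Math.} 145, 2009.

\bibitem{reading} N.~Reading. Cambrian lattices. \emph{Adv. Math.} 205,
2006.

\bibitem{arcs} N.~Reading. Noncrossing arc diagrams and canonical join
representations. \emph{SIAM J. Discrete Math.} 29, 2015.

\bibitem{zaitsev} A.~Yu.~Zaitsev. Multidimensional version of the results of
Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments.
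\emph{ESAIM Probab. Stat.} 2, 1998.

\end{thebibliography}

\end{document}
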